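\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On K-stability of quasi-smooth del Pezzo hypersurfaces of any index}
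\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which quasi-smooth del Pezzo hypersurfaces in weighted projective $3$-spaces are K-polystable. The answer is an explicit condition on the weights and the degree.
\end{abstract}

\maketitle

\section{Introduction}

A Fano orbifold carries a K\"ahler--Einstein metric exactly when it is K-polystable, see \cite{LXZ}. For a quasi-smooth hypersurface of degree $d$ in $\PP(a_0,a_1,a_2,a_3)$, this is also the condition for the five-dimensional link of its affine cone to carry a Sasaki--Einstein metric with the Reeb field given by the weights \cite{CS,LWX}. These surfaces have mostly been studied one value of the index $I=a_0+a_1+a_2+a_3-d$ at a time. Johnson and Koll\'ar \cite{JK} listed those of index one, and the existence problem for them was solved in \cite{JK,Ara,CPS10,CPS21}. Index two, where unstable examples appear, is the subject of \cite{KW,LP,KVW}. For arbitrary index there is the Lichnerowicz obstruction $I\leq 3\min a_i$ of \cite{GMSY}, and there are complete answers for special equations, such as Brieskorn--Pham polynomials \cite{LST} and equations with a two-dimensional torus of symmetries \cite{IS,CS}. See also \cite{BGN,CFST,NC}. Here we treat all indices and all quasi-smooth equations.

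Let $f\in\CC[x_0,x_1,x_2,x_3]$ be homogeneous of degree $d$ for positive integer weights $a_i$ with greatest common divisor $1$. We assume that $Y=(f=0)\subset\CC^4$ is singular at the origin and nowhere else, and that $I>0$. Let $X$ be the quotient of $Y\setminus\{0\}$ by $\Gm$ and let $\Delta$ be the orbifold branch divisor. We do not require $X$ to be well formed; if it is, then $\Delta=0$.

\begin{definition}\label{def:vertex}
A \textbf{special vertex} is a labelling $z,x,y_1,y_2$ of the four variables, of degrees $a,b,p,q$ respectively, such that $b$ divides $d-a$ and one of the following holds.
\begin{itemize}
\item[(E)] No monomial of degree $d$ in $x,y_1,y_2$ is divisible by $x$.
\item[(F)] The monomials of degree $d$ in $x,y_1,y_2$ are exactly $y_1^\alpha y_2^\beta$ and $xy_1^\gamma$, where $\gamma\geq2$ and $(\alpha,\beta)$ is $(0,2)$, $(0,3)$ or $(1,2)$.
\end{itemize}
Its \textbf{threshold} is, respectively,
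\[
\frac{a(p+q)}{a+d}\qquad\text{or}\qquad
\frac{\beta+\gamma-\alpha}{\frac{\beta}{p}+\frac{\gamma-\alpha}{q}+\beta\gamma\left(\frac1a-\frac1d\right)}.
\]
We denote by $\theta$ the minimum of $a_0,a_1,a_2,a_3$ and of the thresholds of all special vertices.
\end{definition}

\begin{theorem}[Main Theorem. See Theorem \ref{thm:main}]\label{thm:intro}
\leavevmode
\begin{enumerate}
\item Suppose that $d\neq a_i+a_j$ for all $i\neq j$. Then
\[
\min\{\delta(X,\Delta),1\}=\min\{3\theta/I,1\}.
\]
The pair $(X,\Delta)$ is K-semistable if and only if $I\leq3\theta$. It is K-polystable if and only if it is K-stable, if and only if $I<3\theta$.
\item Suppose that $d=a_i+a_j$ for some $i\neq j$, and let $p\leq q$ be the other two weights. Put $\kappa=\frac1p$ if $q$ divides $d$, and $\kappa=\frac1p+\frac1d$ otherwise. Then $(X,\Delta)$ is K-semistable if and only if $a_i=a_j$ and $I\kappa\leq3$. It is K-polystable if and only if $a_i=a_j$ and $I\kappa<3$.
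\end{enumerate}
\end{theorem}

In particular, the existence of a Sasaki--Einstein metric on the link, with the given Reeb field, does not depend on $f$. The new statement is (1). Part (2) is a computation in complexity one of the kind made in \cite{IS,CS}, and we include it to have the full answer.

For example, every quasi-smooth $X_{27}\subset\PP(1,6,9,13)$ has $\theta=15/28$ and $\delta=45/56$; its instability was found in \cite{KW}. The link of $x^2z+z^n+y_1^5+y_2^3$, with $n\geq2$, is Sasaki--Einstein exactly for $n\leq31$, although the Lichnerowicz inequality holds up to $n=75$.

\subsection*{Structure of the paper:}
Section \ref{sec:tools} collects the facts on stability thresholds that we need, written on the affine cone. Section \ref{sec:main} contains the proof. We first use derivations of the degeneration given by a minimising valuation to show that its centre passes through a special vertex. We then estimate the threshold at that vertex with a flag on a weighted blow-up, following Abban and Zhuang \cite{AZ}.

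\section{Stability thresholds on affine cones}\label{sec:tools}

\begin{definition}[\cite{FO,BJ}]
The \textbf{stability threshold} of a log Fano pair $(X,\Delta)$ is
\[
\delta(X,\Delta)=\inf_E\frac{A_{X,\Delta}(E)}{S(E)},\qquad S(E)=\frac1{\vol(L)}\int_0^\infty\vol(L-tE)\,dt,
\]
where $L=-(K_X+\Delta)$, $E$ runs over the prime divisors over $X$, and $A_{X,\Delta}$ is the log discrepancy.
\end{definition}

The pair is K-semistable if and only if $\delta\geq1$, and K-stable if and only if $\delta>1$ \cite{FO,BJ,LXZ}.

Let $B=\bigoplus_{m\geq0}B_m$ be a finitely generated graded domain of dimension $n\geq2$, with $B_0=\CC$ and $B_m\neq0$ for $m\gg0$. A real valuation $u$ of $\Frac B$ over $\CC$ is \emph{graded} if $u(\sum g_m)=\min u(g_m)$. We allow $u$ to take negative values on $B$. All our valuations satisfy $|u|=O(m)$ on $B_m\setminus\{0\}$.

\begin{definition}
We set
\[
s(u)=n\lim_{m\to\infty}\frac{\max\sum_iu(g_i)}{m\dim B_m},
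\]
where the maximum is over the bases $(g_i)$ of $B_m$. If $B$ is normal and Gorenstein, $\Omega$ is a homogeneous generator of $\omega_B$, and $u=c\cdot\ord_E$ is divisorial, we set $A(u)=c(1+\ord_E\Omega)$.
\end{definition}

The maximum is attained by any basis compatible with the filtration defined by $u$. The limit exists along sufficiently divisible $m$ by \cite[Section 2]{BJ}. It then exists along all $m$, because multiplication by a fixed homogeneous element has cokernel of dimension $O(m^{n-2})$ and shifts $u$ by a constant. Any two filtrations have a common compatible basis, so for $k\geq0$
\begin{equation}\label{eq:sum}
u\geq u_1+ku_2\text{ on homogeneous elements}\quad\Longrightarrow\quad s(u)\geq s(u_1)+ks(u_2).
\end{equation}

If $u$ is invariant under a torus acting on $B$, we can \emph{twist} it by adding, on eigenvectors, the weight for a rational one-parameter subgroup. Both $s$ and $A$ are additive under twisting, and $A$ changes by the weight of $\Omega$; see \cite[Section 3]{Li}.

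Now let $P=\CC[x_0,\dots,x_3]$ and $R=P/(f)$. Then $R=\bigoplus H^0(X,\lfloor mH\rfloor)$ for a $\QQ$-divisor $H$ with $-(K_X+\Delta)\sim_\QQ IH$. Up to scaling, divisors over $X$ correspond to graded divisorial valuations $u\geq0$ of $R$ whose centre is not the origin, and log discrepancies agree. Hence
\begin{equation}\label{eq:sigma}
\delta(X,\Delta)=\frac{3\sigma}{I},\qquad\text{where}\quad\sigma=\inf_u\frac{A(u)}{s(u)}
\end{equation}
and $u$ runs over these valuations.

\begin{theorem}[\cite{LXZ,BLZ,BX,LWX}]\label{thm:LXZ}
Let $(X,\Delta)$ be a log Fano pair with $\delta(X,\Delta)\leq1$. Then $\delta(X,\Delta)$ is computed by a prime divisor over $X$. This divisor induces a special test configuration, whose central fibre $(X_0,\Delta_0)$ satisfies $\delta(X_0,\Delta_0)=\delta(X,\Delta)$.
\end{theorem}

The first assertion is \cite[Theorem 1.2]{LXZ}. The second is the main result of \cite{BLZ} when $\delta<1$, and follows from \cite[Theorem 4.1]{BX} and \cite[Lemma 3.1]{LWX} when $\delta=1$. We use it in the following form.

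\begin{lemma}\label{lem:degeneration}
Suppose that $3\sigma\leq I$. Then an integer-valued $v$ attains the infimum in \eqref{eq:sigma}, and $\bar R=\gr_vR$ is a finitely generated normal Gorenstein domain, bigraded by degree and by $v$-weight. Moreover,
\[
A(u)\geq\sigma s(u)
\]
for every bigraded divisorial valuation $u$ of $\Frac\bar R$ that is non-negative on the weight zero part of $\bar R$.
\end{lemma}

\begin{proof}
Take $v$ from Theorem \ref{thm:LXZ}. The extended Rees algebra of $v$ on $R$ is normal, and it is finite over the one on a Veronese subring. The latter defines the affine cone over a special test configuration, which is plt with respect to the boundary and the central fibre. The finite map is crepant, so $\Spec\bar R$ is normal and klt by \cite[Proposition 5.20]{KM} and adjunction. Its orbifold quotient is $(X_0,\Delta_0)$. The central fibre is a principal prime divisor, so the generator of $\omega_R$ specialises, after rescaling, to a generator of $\omega_{\bar R}$ of degree $I$ and weight $A(v)$.

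Twisting by the weight does not change $A-\sigma s$, since $A(v)=\sigma s(v)$. After such a twist we may assume $u\geq0$ on $\bar R$. Then $u$ is the twist by $t\cdot\deg$, with $t\geq0$, of a valuation that is trivial or comes from a divisor over $X_0$. Therefore $A(u)-\sigma s(u)\geq t(I-3\sigma)\geq0$.
\end{proof}

For a locally nilpotent derivation $\xi$, write $\deg_\xi g=\max\{j:\xi^jg\neq0\}$. Then $-\deg_\xi$ is a valuation. We refer to \cite{Fre} for this and for the slice theorem.

\begin{lemma}\label{lem:count}
Let $B$ be as above and let $u$ be a graded valuation.
\begin{enumerate}
\item If $u\geq0$ on $B$ and $0\neq g\in B_a$ with $a>0$, then $s(u)\geq u(g)/a$.
\item If $\xi$ is a derivation of $B$ of degree $-a<0$, then $s(-\deg_\xi)\geq-1/a$.
\item Let $n=4$ and $F\in B_d$, and suppose that $\bar B=B/(F)$ is again a domain as above. If a graded valuation $\bar u$ satisfies $\bar u(g\bmod F)\geq u(g)$ for all homogeneous $g$, then $s(\bar u)\geq s(u)-u(F)/d$.
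\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sum_{j\geq1}\dim B_{m-ja}\sim m\dim B_m/(na)$. For (1), apply this to the subspaces $g^jB_{m-ja}$. For (2), use that $\ker\xi^j$ has codimension at most $\dim B_{m-ja}$ in $B_m$.

For (3), take a basis of $B_m$ compatible with $u$ and with the subspaces $F^jB_{m-jd}$. A member $F^jg$ has value at most $ju(F)+\bar u(g\bmod F)$, and for fixed $j$ these residues form a basis of $\bar B_{m-jd}$. Since $\dim\bar B_m$ is asymptotic to a multiple of $m^2$, summing over $j$ gives $s(u)\leq u(F)/d+s(\bar u)$.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $B=P/(F)$ be a normal domain as above, with $\deg F=d$. Let $D\subset\Spec B$ be a prime divisor whose ideal in $P$ is generated by forms $G_1,G_2$ of degrees $e_1,e_2$.
\begin{enumerate}
\item We have $s(\ord_D)\leq d/(e_1e_2)$.
\item If $F=M_1G_1+M_2G_2$ with $M_1,M_2$ homogeneous and without common zeros on $D\setminus\{0\}$, then $s(\ord_D)=\frac1{e_1}+\frac1{e_2}-\frac1d$. In particular, $s(\ord_D)=1/e_1$ if $G_1$ generates the ideal of $D$ in $B$.
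\end{enumerate}
\end{lemma}

\begin{proof}
On $\Proj B$, consider the polarisation $H$ and the $\QQ$-divisor corresponding to $D$. Then $H\cdot D/H^2=e_1e_2/d$. The Hodge index theorem gives $\vol(H-tD)\leq(1-te_1e_2/d)^2H^2$ for $t\leq d/(e_1e_2)$, and the volume vanishes for larger $t$. Integration proves (1).

In (2), the graded ring of the $(G_1,G_2)$-adic filtration of $B$ is $\CC[D][T_1,T_2]/(M_1T_1+M_2T_2)$. It is a domain, since $M_1,M_2$ form a regular sequence in $\CC[D]$ or generate the unit ideal. So the filtration is that of $\ord_D$, and the formula follows from the bigraded Hilbert series.
\end{proof}

The last tool is inversion of adjunction on a weighted blow-up.

\begin{theorem}[{\cite[Section 2]{Kuw}}]\label{thm:Kuwata}
Let $D$ be an effective $\QQ$-divisor on a smooth surface germ $U$ with coordinates $y_1,y_2$. Let $w$ be the monomial valuation with positive integer weights $w_1,w_2$, and let $D_0$ be the divisor on $\CC^2$ defined by the $w$-initial forms of the equations of $D$. If $w(D)\leq w_1+w_2$ and all coefficients of $D_0$ are at most $1$, then $(U,D)$ is log canonical.
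\end{theorem}

\section{K-stability of del Pezzo hypersurfaces}\label{sec:main}

We begin with some consequences of quasi-smoothness. By \emph{coordinates} we mean homogeneous generators of $P$. A form with a non-zero linear term can be taken as a coordinate. The following hold in all coordinates.
\begin{itemize}
\item[(Q1)] For each $i$, the polynomial $f$ contains a monomial $x_i^k$ with $k\geq2$, or $x_i^kx_j$ with $k\geq1$ and $j\neq i$. Otherwise $Y$ is singular along the $x_i$-axis.
\item[(Q2)] For each coordinate $z$, the polynomial $h=f|_{z=0}$ is non-zero and reduced. Indeed, if $G^2$ divides $h$, then $Y$ is singular along $(z=G=\partial_zf=0)$.
\end{itemize}

We call the weights \emph{hyperbolic} if $d=a_i+a_j$ for some $i\neq j$. If they are not hyperbolic, (Q1) gives:
\begin{itemize}
\item[(Q3)] Every $a_i$ is at most $d/2$. Equality holds for at most one $i$, and then $f$ contains $x_i^2$.
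\end{itemize}

\subsection{Estimate of $\delta$ when the weights are hyperbolic}

\begin{proposition}\label{prop:hyperbolic}
Theorem \ref{thm:intro}(2) holds.
\end{proposition}

\begin{proof}
Say $d=a_0+a_1$ with $a_0\geq a_1$. If $a_0>d/2$, then by (Q1) we may assume that $f$ contains $x_0x_1$. If $a_0=d/2$, the quadratic form of $f$ in the variables of degree $d/2$ is non-degenerate, because a vector in its kernel is a singular point of $Y$. In both cases the graded splitting lemma gives
\[
f=x_0x_1+g(y_1,y_2),
\]
where $g$ is reduced and $y_1,y_2$ have degrees $p\leq q$. Thus $I=p+q$. As $y_1^2\nmid g$, the form $g$ contains $y_2^k$ with $k\geq2$ or $y_1y_2^k$ with $k\geq1$. In particular $d\geq p+q$.

A two-dimensional torus acts on $Y$. By \cite[Theorem 1.1]{Zhu}, it suffices to test $\Phi=A-\frac I3s$ on invariant divisorial valuations. The function $\Phi$ is additive under twisting and vanishes on the degree. On the weight $(1,-1,0,0)$ it equals $\frac I3(\frac1{a_1}-\frac1{a_0})$. So $a_0=a_1=d/2$ is necessary, and we assume it from now on.

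The field of invariants is the function field of $\PP(p,q)$, whose points are the irreducible forms $G(y_1,y_2)$. Put $D_G=(G=0)\cap Y$ if $G\nmid g$, and $D_G=(x_0=G=0)$ if $G\mid g$. An invariant valuation is determined up to twisting by its restriction to this field. So it is a twist of the trivial valuation or of a multiple of some $\ord_{D_G}$. By Lemma \ref{lem:curves}(2),
\[
s(\ord_{D_G})=\frac1{\deg G}\quad\text{if }G\nmid g,\qquad s(\ord_{D_G})=\frac1{\deg G}+\frac1d\quad\text{if }G\mid g.
\]

If $\deg G\geq q$, then $Is(\ord_{D_G})\leq(p+q)(\frac1q+\frac1d)\leq3$. Equality forces $p=q=d/2$, and then $X=\PP^1\times\PP^1$ is K-polystable. This settles the case $p=q$.

If $p<q$, only $G=y_1$ remains. It divides $g$ exactly when $q\nmid d$, so $\Phi(\ord_{D_G})=1-I\kappa/3$. Hence the pair is K-semistable if and only if $I\kappa\leq3$, and it is K-polystable if $I\kappa<3$. If $I\kappa=3$, then $D_G$ degenerates $Y$ to $(x_0x_1+y_2^k=0)$ or $(x_0x_1+y_1y_2^k=0)$. Here $k\geq2$, since $d=p+q$ gives $I\kappa>3$. These singularities are not isolated. So the test configuration is not a product, and the pair is not K-polystable.
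\end{proof}

From now on the weights are not hyperbolic.

\subsection{Estimate of $\delta$ from above}

Consider a special vertex, and write $d=\ell b+a$ and $h=f|_{z=0}$. By (Q1), $f$ contains $x^\ell z$. In case (E), $h$ is a reduced form in $y_1,y_2$. In case (F), both monomials occur in $h$ by (Q2). After rescaling, $x^\ell z$ has coefficient $1$, and in case (F)
\[
h=y_1^\alpha(y_2^\beta+xy_1^{\gamma-\alpha}).
\]
Give $x,y_1,y_2,z$ the weights
\[
w=(0,w_1,w_2,w_z)=
\begin{cases}
(0,\ p,\ q,\ d)&\text{in case (E)},\\
(0,\ \beta,\ \gamma-\alpha,\ \beta\gamma)&\text{in case (F)}.
\end{cases}
\]
The initial form of $f$ is $f_0=x^\ell z+h$. The hypersurface $(f_0=0)$ is smooth away from the $z$-axis, so $R^\circ=P/(f_0)$ is a normal domain. Therefore $w$ defines a valuation of $R$ with graded ring $R^\circ$. Along the $x$-axis it is monomial in the local coordinates $y_1,y_2$. With $N=\frac1a-\frac1d$, the Hilbert series of $R^\circ$ gives
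\begin{equation}\label{eq:w}
A(w)=w_1+w_2,\qquad s(w)=\frac{w_1}p+\frac{w_2}q+w_zN.
\end{equation}

\begin{proposition}\label{prop:upper}
We have $\sigma\leq\theta$.
\end{proposition}

\begin{proof}
By \eqref{eq:w}, the threshold of a special vertex is $A(w)/s(w)$. A component of $(x_i=0)\cap Y$ has $A=1$, and it has $s\geq1/a_i$ by Lemma \ref{lem:count}(1).
\end{proof}

\subsection{The centre of a minimising valuation}

Until the proof of Theorem \ref{thm:main} we assume
\begin{equation}\label{eq:assume}
3\sigma\leq I\qquad\text{and}\qquad\sigma<\min_ia_i.
\end{equation}
Let $v$ and $\bar R$ be as in Lemma \ref{lem:degeneration}. Let $Z\subset X$ be the centre of $v$ and let $\mathfrak p\subset P$ be its ideal.

\begin{proposition}\label{prop:centre}
Some coordinate $z$ of degree $a<2\sigma$ vanishes on $Z$. If $Z$ is a point with stabiliser of order $r$, then $r\nmid d$, and $z$ can be chosen so that all partial derivatives of $h=f|_{z=0}$ vanish at $Z$.
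\end{proposition}

To prove this we degenerate the ambient space together with $Y$, so that the partial derivatives survive in the limit. The obstruction we get from them is a relative of the Lichnerowicz obstruction \cite{GMSY}. Differential forms on K-semistable degenerations are studied in a similar spirit in \cite{XZG}.

\subsubsection{The ambient degeneration}
For rational $\lambda>0$, consider the Gauss valuation of the Taylor expansion along $Y$,
\[
v_\lambda(g)=\min_{\mu\in\mathbb N^4}\big(v(\partial^\mu g|_Y)+|\mu|\lambda\big),\qquad g\in P.
\]
Taking initial forms of $g(x+t)$ embeds $B=\gr_{v_\lambda}P$ in $\bar R[t_0,\dots,t_3]$. The weight zero part of both $B$ and $\bar R$ is $B^0=P/\mathfrak p$. The operators $\xi_i=\partial/\partial t_i$ preserve $B$. They are commuting locally nilpotent derivations of degree $-a_i$ and weight $-\lambda$, and they kill $B^0$.

The initial form of $f$ is $F=\sum\varphi_it_i$, where $\varphi_i\in B^0$ is the class of $\partial_if$. Thus $\xi_iF=\varphi_i$. By quasi-smoothness, the $\varphi_i$ have no common zero on $Z$.

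Let $\rho\colon B\to\bar R$ be the map $t\mapsto0$. A bihomogeneous element $\bar g\in\bar R$ of weight $k$ is in the image of $\rho$ exactly when it has a homogeneous lift $g\in P$ such that
\begin{equation}\label{eq:lift}
v(\partial^\mu g|_Y)+|\mu|\lambda\geq k\qquad\text{for all }\mu\neq0.
\end{equation}
For $k=0$ this always holds. For $k>0$ and a fixed lift, it says that $\lambda$ is at least a certain positive rational number. This number belongs to a finite set independent of the lift, since $v$ is integer-valued and non-negative. As $\bar R$ is finitely generated, there is a smallest $\lambda>0$ for which $\rho$ is surjective. \emph{We fix this $\lambda$.}

We have $\rho(F)=0$, and $B/(F)$ has the Hilbert function of $R$. Hence $B/(F)=\bar R$. It follows that the graded domain $B$ is finitely generated, normal and Gorenstein.

\begin{lemma}\label{lem:tangent}
\leavevmode
\begin{enumerate}
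\item No non-zero derivation of $B$ of degree $-a_i$ and weight $-\lambda$ kills $F$.
\item If $\xi_i$ and $\xi_j$ are linearly independent over $\Frac B$, then $\min\{a_i,a_j\}<2\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\neq0$ be a bihomogeneous derivation of negative weight with $\eta F=0$. It is locally nilpotent. Dividing it by a power of $F$ does not change $\deg_\eta$, so we may assume that it induces a non-zero derivation $\bar\eta$ of $\bar R$. After inverting an invariant, $\bar R$ becomes a polynomial ring in one variable $\zeta$ over the ring of invariants. So the generator of $\omega_{\bar R}$ is $\Omega'\wedge d\zeta$, with $\Omega'$ a form on the field of invariants. It has a double pole at $\zeta=\infty$, that is, $A(-\deg_{\bar\eta})=-1$. Lemmas \ref{lem:degeneration} and \ref{lem:count}(3) now give
\begin{equation}\label{eq:tangent}
-1\geq\sigma\big(s(u)-u(F)/d\big)
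\end{equation}
for every graded valuation $u\leq-\deg_\eta$ of $B$.

For (1), take $u=-\deg_\eta$. Then Lemma \ref{lem:count}(2) gives $\sigma\geq a_i$, against \eqref{eq:assume}.

For (2), note that $\varphi_i,\varphi_j\neq0$ by (1). Take $\eta=\varphi_j\xi_i-\varphi_i\xi_j$, and let $-u$ be the total degree in $t_i,t_j$. Then $u(F)=-1$ and $-\deg_{\xi_i}-\deg_{\xi_j}\leq u\leq-\deg_\eta$. By \eqref{eq:sum}, \eqref{eq:tangent} and Lemma \ref{lem:count}(2), we get $\sigma(\frac1{a_i}+\frac1{a_j}-\frac1d)\geq1$.
\end{proof}

If $Z$ is a point, then the normalisation of $B^0$ is $\CC[\varpi]$ with $\deg\varpi=r$, and $\varpi\in B$ because $B$ is normal. We split the proof of Proposition \ref{prop:centre} according to the rank of $\xi_0,\dots,\xi_3$ over $\Frac B$.

\subsubsection{The rank is at least two}

\begin{proof}[Proof of Proposition \ref{prop:centre} in this case]
Suppose that $Z$ is a point, and let $\xi_i,\xi_j$ be independent with $a_i\leq a_j$. Then $\varphi_i$ and $\varphi_j$ are non-zero monomials in $\varpi$, and $\varphi_i/\varphi_j\in B$. The derivation $\xi_i-(\varphi_i/\varphi_j)\xi_j$ contradicts Lemma \ref{lem:tangent}(1). So $Z$ is a curve, and $v$ is a multiple of the order along the cone $\hat Z$ over it.

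Let $\vartheta=\sum\vartheta_i\partial_i$ be a polynomial vector field tangent to $Y$ and to $\hat Z$. It does not lower $v$. The coefficient of $t^\mu$ in $\sum(\vartheta_i\bmod\mathfrak p)\,\xi_i(\ini g)$ is the class of $\vartheta(\partial^\mu g)/\mu!$ in weight $v_\lambda(g)-(|\mu|+1)\lambda$. This class is zero, since $v(\vartheta\partial^\mu g)\geq v_\lambda(g)-|\mu|\lambda$. Such fields span the tangent space of $\hat Z$ at its generic point. Consequently, if two variables are algebraically independent in $B^0$, then the $\xi_i$ of the other two variables span all four, and so are independent.

Call a variable \emph{small} if its degree is less than $2\sigma$. There are at most two small variables. Otherwise, ordering the weights increasingly, we have $I\geq3\sigma>\frac32a_2$. With $a_3\leq d/2$ this gives $d<2a_0+a_1$. Then every monomial of $f$ of order at least three is a power of $x_0$. So $f\in\CC[x_0,x_3]$ by (Q3), which contradicts (Q1).

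Suppose now that no coordinate of degree less than $2\sigma$ vanishes on $Z$. We claim that the small variables are algebraically independent in $B^0$. If not, there are two of them, and they satisfy a binomial relation. Their degrees differ, since the relation is not linear; say $a_0<a_1$. The normal ring $\bar R$ then contains a non-zero element of weight zero and degree $\gcd(a_0,a_1)\leq a_1-a_0<\sigma$. A component of its divisor has $A=1$ and $s>1/\sigma$, contrary to Lemma \ref{lem:degeneration}. This proves the claim.

Complete the small variables to a pair of variables that are algebraically independent in $B^0$. The other two variables are not small, and their derivations are independent. This contradicts Lemma \ref{lem:tangent}(2).
\end{proof}

\subsubsection{The rank is one}
Now $\xi_i=\varphi_i\partial$ for a bihomogeneous derivation $\partial$ of $\Frac B$ of degree $-d$, with $\partial F=1$ and $\partial B^0=0$. Call $i$ \emph{active} if $\varphi_i\neq0$. For active $i$ we have $\deg_\partial=\deg_{\xi_i}$ on $B$, so by Lemma \ref{lem:count}(2)
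\begin{equation}\label{eq:e}
e:=-s(-\deg_\partial)\leq1/a_i.
\end{equation}

\begin{lemma}\label{lem:pole}
The derivation $\partial$ has a pole on $\Spec B$. If it has a pole of order $k$ along a prime divisor, and $c>0$ is the degree of a non-zero homogeneous element of the normalisation of $B^0$, then
\[
k(1-\sigma e)\leq1-\sigma/c.
\]
\end{lemma}

\begin{proof}
If $\partial$ has no pole, then it preserves $B$, and $B=(\ker\partial)[F]$ by the slice theorem. Each bihomogeneous generator of $\bar R$ then lifts to an element of $B$ that is independent of $t$. For these lifts all inequalities \eqref{eq:lift} are strict, which contradicts the minimality of $\lambda$.

Let $W$ be a divisor along which $\partial$ has a pole of order $k$. It is invariant under both gradings. All $\varphi_i$ vanish on $W$. They generate an ideal of $B^0$ primary to the irrelevant ideal, so the given element of degree $c$ vanishes on $W$ as well. Thus $s(\ord_W)\geq1/c$.

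Fix an active $i$. The slice theorem gives $B[1/\varphi_i]=B'[F]$, where $B'$ is the kernel of $\partial$ and $B'\cong\bar R[1/\varphi_i]$. Let $\bar u$ be the restriction of $\ord_W$ to $\Frac B'=\Frac\bar R$. It is bigraded and non-negative on $B^0$. It is non-trivial, hence divisorial by \cite[Lemma 4.1]{BHJ}.

We claim that $A(\bar u)=1-k$. A generator of $\omega_B$ has the form $\Omega_B=\Omega'\wedge dF$, where $\Omega'$ is a form on $\Frac B'$. By adjunction, $\Omega'$ is a generator of $\omega_{\bar R}$. Let $\pi$ be a uniformiser along $W$. The vector field $\pi^k\partial$ is regular and non-zero at the generic point of $W$. It is tangent to $W$ because it kills $\varphi_i$. Since $\Omega_B/\pi$ generates the logarithmic $4$-forms there, we obtain
\[
\Omega'=\pm\,\iota_\partial\Omega_B=\pi^{1-k}\omega,
\]
where $\omega$ is a logarithmic $3$-form that does not vanish along $W$ as a logarithmic form. On the other hand, write $\Omega'=\psi\,\frac{d\pi'}{\pi'}\wedge dz_1\wedge dz_2$. Here $\pi'$ is a uniformiser of $\bar u$, and $z_1,z_2$ lift a transcendence basis of its residue field. Then $A(\bar u)=\bar u(\psi)$. The form $\Omega'/\psi$ is logarithmic along $W$ with non-zero residue. So $\bar u(\psi)=1-k$, as claimed.

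Finally, consider the graded valuation $u(g)=\min_j\ord_W(\partial^jg)$ of $B$. We have $u(F)=0$. Since $\pi^k\partial$ is tangent to $W$, we also have $u\geq\ord_W-k\deg_\partial$. The class of $g$ modulo $F$ corresponds to $\sum_j(-F)^j\partial^jg/j!\in B'$, so its $\bar u$-value is at least $u(g)$. By Lemma \ref{lem:count}(3) and \eqref{eq:sum},
\[
s(\bar u)\geq s(u)\geq1/c-ke.
\]
Lemma \ref{lem:degeneration} gives $1-k\geq\sigma(1/c-ke)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:centre} in this case]
Suppose first that all poles of $\partial$ are simple, and let $x_j\notin\mathfrak p$. The class of $x_j$ in $B^0$ vanishes on every polar divisor. So $x_j\partial$ is a derivation of $B$ of degree $a_j-d$, and $e\leq1/(d-a_j)$. Lemma \ref{lem:pole} with $k=1$ and $c=a_j$ gives $e\geq1/a_j$. Hence $a_j\geq d/2$ for every variable not vanishing on $Z$. By (Q3), $Z$ is then the coordinate point of a variable whose square occurs in $f$. This is impossible, as $Z\subset X$.

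So some pole has order at least two. By \eqref{eq:assume}, \eqref{eq:e} and Lemma \ref{lem:pole}, for every active $i$ and every $c$ as in that lemma,
\[
0<2(1-\sigma/a_i)\leq1-\sigma/c.
\]
Therefore $a_i<2\sigma$ and $a_i<c$. In particular $c=a_i$ does not occur, so $x_i$ vanishes on $Z$.

If $Z$ is a point, take $c=r$. For active $i$, the degree $d-a_i$ of $\varphi_i$ is divisible by $r$, and $0<a_i<r$. So $r\nmid d$, and all active variables have the same degree. For a non-zero point $o$ of the cone over $Z$, the form $z=\sum\partial_if(o)x_i$ is thus homogeneous. It is the required coordinate.
\end{proof}

\subsection{The curve $(z=0)$}

\begin{proposition}\label{prop:vertex}
There are coordinates $z,x,y_1,y_2$ that form a special vertex, such that $Z$ contains the point $(z=y_1=y_2=0)$ and
\[
2\sigma<p\leq q,\qquad d/4<q\leq d/2.
\]
\end{proposition}

\begin{proof}
Take $z$ from Proposition \ref{prop:centre} and put $h=f|_{z=0}$. The degrees $c_1\leq c_2\leq c_3\leq d/2$ of the other coordinates satisfy
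\begin{equation}\label{eq:index}
c_1+c_2+c_3-d=I-a>\sigma.
\end{equation}

\emph{Step 1. We can choose $x,y_1,y_2$ so that $h\in(y_1,y_2)^2$ and $Z$ contains $(z=y_1=y_2=0)$.}

First suppose that $h=yh'$ for a coordinate $y$, and that $y$ and $h'$ vanish at a point of $Z$. By (Q2), $h'|_{y=0}$ is a non-zero binary form. By \eqref{eq:index}, its degree is less than the sum of the degrees of its two variables. An irreducible binary form without a linear term is a binomial $u_1^i-cu_2^j$ with coprime $i,j\geq2$, and its degree exceeds that sum. So the factor of $h'|_{y=0}$ vanishing at our point can be taken as a coordinate $y'$. Then $h\in(y,y')^2$, as required.

Let $Z$ be a point. Since $r\nmid d$, each monomial of $h$ contains a variable vanishing at $Z$. If two of the three variables vanish at $Z$, we are done, because $h$ is singular there. If only one does, it divides $h$, and the previous paragraph applies.

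Let $Z$ be a curve. If $h$ were irreducible, then $A(v)/s(v)=a>\sigma$ by Lemma \ref{lem:curves}(2). So $h$ has an irreducible factor of degree at most $d/2$. An irreducible form without a linear term has a monomial not involving the first variable, so its degree is at least $2c_2$. This exceeds $d/2$ by \eqref{eq:index}. Hence $h=yh'$ with $y$ a coordinate. Any two curves in a weighted projective plane meet, so $y$ and $h'$ vanish at a point of $Z$. This completes Step 1.

\emph{Step 2. Inequalities.}
Let $b$ and $p\leq q$ be the degrees of $x$ and $y_1,y_2$. By (Q1), $d=\ell b+a$, and $\ell\geq2$ since the weights are not hyperbolic. From $b\leq(d-a)/2$ and $q\leq d/2$ we get $3\sigma\leq I\leq a/2+p$. Together with \eqref{eq:index}, this gives
\begin{equation}\label{eq:ineq}
p>2\sigma>a,\qquad b+p+q>d,\qquad p+q>d/2,\qquad d<2b+2p-a.
\end{equation}
In particular $q>d/4$. By \eqref{eq:ineq}, a monomial of degree $d$ in the ideal $x(y_1,y_2)^2$ of $\CC[x,y_1,y_2]$ is of the form $xy_1^\gamma$.

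By (Q2), $h$ has a monomial not divisible by $y_1^2$. It is not $y_1y_2$, since $p+q\neq d$. As $p+q>d/2$, it is
\[
y_1^\alpha y_2^\beta\quad\text{with}\quad(\alpha,\beta)\in\{(0,2),(0,3),(1,2)\}.
\]
Likewise, $h$ has a monomial not divisible by $y_2^2$, and this is neither $y_1y_2$ nor $y_1^2$. So
\begin{equation}\label{eq:alt}
d\geq3p\qquad\text{or}\qquad d=b+\gamma p\ \text{ with }\gamma\geq2.
\end{equation}
In both cases \eqref{eq:ineq} gives $b>a$.

\emph{Step 3. No monomial $x^j$, $x^jy_1$ or $x^jy_2$ has degree $d$.}
For $x^j$ this holds because $d\equiv a\pmod b$ and $0<a<b$.

Suppose that $d=jb+p$. Then $p\equiv a\pmod b$, so $p\geq a+b$. We use \eqref{eq:ineq} in each case of \eqref{eq:alt}. If $d\geq3p$, then $p<2b$, so $p=a+b$ and $d<4b+a$. Thus $d\leq3b+a<3p$, a contradiction. If $d=b+\gamma p$, then $(\gamma-2)p<b<p$, so $\gamma=2$. Then $a\equiv d\equiv2a\pmod b$, again a contradiction.

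Suppose that $d=jb+q$. Then $q\equiv a\pmod b$. From $d\geq2q$ and $b+p+q>d$ we get $(j-1)b<p\leq q\leq jb$. Hence $q=(j-1)b+a$, and $j\geq2$ because $q>a$. It follows that $d-2q=b-a$ lies strictly between $0$ and $p$. But $d-2q=\alpha p+(\beta-2)q$ is $0$, $p$ or $q$.

\emph{Step 4. The vertex is special.}
If no $xy_1^\gamma$ has degree $d$, we are in case (E). Suppose that $d=b+\gamma p$. Then $p\nmid d$, since otherwise $p$ divides $b$ and hence $a$, while $a<p$.

Let $y_1^iy_2^k$ have degree $d$, with $k\neq\beta$. Then $1\leq k\leq3$ and $p\mid(k-\beta)q$. Also $p\nmid q$, because $p\nmid d$. So $k=1$ and $\beta=3$, that is, $d=3q$ and $2q=ip$ with $i$ odd. Since $q/2<p\leq q$, we get $i=3$. Thus $p=2d/9$ and $b=(9-2\gamma)d/9$. This is impossible, as $4d/9=d-p-q<b<d/2$. So we are in case (F).
\end{proof}

\subsection{Estimate of $\delta$ at a special vertex}

\begin{proposition}\label{prop:local}
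The special vertex of Proposition \ref{prop:vertex} has threshold $\sigma$.
\end{proposition}

\begin{proof}
Suppose not, so that $A(w)>\sigma s(w)$. We use the flags given by the exceptional curve of the weighted blow-up $w$ and a point on it, as in \cite{AZ}. Such points are represented by irreducible $w$-homogeneous curves in the plane $\Spec R^\circ/(x-1)=\Spec\CC[y_1,y_2]$. The $\Gm$-orbit of such a curve is dense in a prime divisor $D$ of $\Spec R^\circ$. We first show that
\begin{equation}\label{eq:orbits}
\sup_D\ \sigma s(\ord_D)<1,
\end{equation}
where $s$ is computed on $R^\circ$.

\emph{Case (E).} The curve is defined by an irreducible form $G(y_1,y_2)$. If $G\nmid h$, then $G$ generates the ideal of $D$, and $s(\ord_D)\leq1/p$. If $G\mid h$, then $D=(z=G=0)$, and $x^\ell$ and $h/G$ have no common zero on $D\setminus\{0\}$. So $s(\ord_D)\leq N+1/p$ by Lemma \ref{lem:curves}(2). By \eqref{eq:w}, we have $\sigma N<(p+q-2\sigma)/d$. Since $\sigma<p/2$ and $p\leq q\leq d/2$,
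\[
\sigma\Big(N+\frac1p\Big)<\frac{p+q}d+\sigma\Big(\frac1p-\frac2d\Big)\leq\frac qd+\frac12\leq1.
\]

\emph{Case (F).} Put $G_c=y_2^\beta+cxy_1^{\gamma-\alpha}$ for $c\neq0$, and $G_0=y_2$. These forms are irreducible. The divisor $D$ lies in $(y_1=0)$ or in some $(G_c=0)$. There are three possibilities.
\begin{itemize}
\item $D\subset(G_c=0)$ with $c\neq1$. The complete intersection
\[
G_c=x^{\ell-1}z+(1-c)y_1^\gamma=0
\]
has no component in $(x=0)$, and it is a graph over $(G_c=0)$ where $x\neq0$. So it is integral, and it equals $D$. Lemma \ref{lem:curves}(1) gives $s(\ord_D)\leq d/(q\gamma p)<2/p<1/\sigma$.

\item $\alpha=0$, and $D$ lies in $(y_1=0)$ or $(G_1=0)$. The ideal of $D$ is generated by $y_1$ or by $z$. So $s(\ord_D)$ is $1/p$ or $1/a$, and both are less than $1/\sigma$.

\item $(\alpha,\beta)=(1,2)$, and $D$ lies in $(y_1=0)$ or $(G_1=0)$. Then $D$ is $(z=y_1=0)$ or $(z=G_1=0)$, and Lemma \ref{lem:curves}(2) gives $s(\ord_D)\leq N+1/p$. By \eqref{eq:w} and $\sigma<p/2$,
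\[
2\gamma\sigma N<2\Big(1-\frac\sigma p\Big)+\gamma-1\leq2\gamma\Big(1-\frac\sigma p\Big).
\]
Hence $\sigma(N+1/p)<1$.
\end{itemize}
This proves \eqref{eq:orbits}.

Choose a rational number $\sigma'>\sigma$ such that \eqref{eq:orbits} and $A(w)>\sigma s(w)$ still hold with $\sigma'$ in place of $\sigma$. For $m$ large and divisible, take a basis $(g_i)$ of $R_m$ compatible with both $v$ and $w$, and set
\[
\Gamma_m=\frac{3\sigma'}{m\dim R_m}\sum_i\operatorname{div}(g_i).
\]
Then $v(\Gamma_m)\to\sigma's(v)$ and $w(\Gamma_m)\to\sigma's(w)<w_1+w_2$.

The $w$-initial forms of the $g_i$ are a basis of $R^\circ_m$. By \cite[Corollary 2.10]{BJ}, the finite-level averages defining $s$ are at most $1+o(1)$ times their limits, uniformly in the filtration. So by \eqref{eq:orbits}, for $m\gg0$ the initial divisor of $\Gamma_m$ has coefficient less than $1$ along every $D$.

Let $U=Y\cap(x=1)$. The map $\Gm\times U\to Y$ is \'etale, and the same holds for the corresponding slice of $\Spec R^\circ$. So we can apply Theorem \ref{thm:Kuwata} to $\Gamma_m|_U$. It shows that $(Y,\Gamma_m)$ is log canonical near the punctured $x$-axis. This axis lies in the centre of $v$, so $A(v)\geq v(\Gamma_m)$. In the limit, $A(v)\geq\sigma's(v)$, which contradicts $A(v)=\sigma s(v)$.
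\end{proof}

We now put the estimates together.

\begin{theorem}\label{thm:main}
Theorem \ref{thm:intro} holds. In particular, whether a quasi-smooth del Pezzo hypersurface admits an orbifold K\"ahler--Einstein metric depends only on its weights and degree.
\end{theorem}

\begin{proof}
Part (2) is Proposition \ref{prop:hyperbolic}, so assume that the weights are not hyperbolic. We have $\sigma\leq\theta$ by Proposition \ref{prop:upper}. If $3\sigma\leq I$ and $\sigma<\theta$, then \eqref{eq:assume} holds. Proposition \ref{prop:local} then gives a special vertex of threshold $\sigma<\theta$, which is absurd. So $\sigma=\theta$ whenever $\delta(X,\Delta)\leq1$. By \eqref{eq:sigma}, this proves the formula for $\delta$, and with it the criteria for K-semistability and K-stability.

It remains to see that K-polystability implies K-stability. For this it suffices to show that $(X,\Delta)$ has no non-trivial $\Gm$-action. After a finite cover of $\Gm$, such an action lifts to the graded ring $R$, and it is diagonal in suitable coordinates. Subtracting a multiple of the degree, we get rational weights $\nu_i$, not all zero, for which every monomial of $f$ has weight zero. Choose $i$ with $|\nu_i|$ maximal. By (Q1), and because the weights are not hyperbolic, $f$ contains $x_i^k$ or $x_i^kx_j$ with $k\geq2$. Then $k|\nu_i|\leq|\nu_i|$, so $\nu_i=0$, a contradiction.
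\end{proof}

\end{document}
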